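\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\wall}{\mathfrak{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Saturation for Hecke rings of type $E$]{Sliding folded triangles: Saturation for spherical Hecke rings of type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

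\begin{abstract}
We prove that $2$ is a saturation factor for the structure constants of the spherical Hecke rings of types $E_6$ and $E_7$, and that $6$ is one in type $E_8$. The factors of Kapovich, Leeb and Millson are $6$, $12$ and $60$. No regularity of the weights is assumed. The conjectured factor $1$ is not reached.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a split adjoint group with root system $R$ over a non-archimedean local field with uniformizer $\varpi$, and let $K$ be its group of integral points. The structure constant of the spherical Hecke ring attached to coweights $\lambda_1,\lambda_2,\lambda_3$ is non-zero exactly when
\begin{equation}\label{hecke}
1\in K\varpi^{\lambda_1}K\varpi^{\lambda_2}K\varpi^{\lambda_3}K.
\end{equation}
Equivalently, the building of $G$ contains a triangle with special vertices and side lengths $\lambda_j$. For this, the sum of the $\lambda_j$ has to lie in the coroot lattice, and the triple $\lambda$ has to satisfy the generalized triangle inequalities. An integer $k\ge1$ is called a \emph{saturation factor} if these two conditions on $\lambda$ imply \eqref{hecke} for $k\lambda$.

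\begin{prob}
Find the smallest saturation factor of $R$.
\end{prob}

Kapovich, Leeb and Millson \cite{KLM} proved that the least common multiple $k_R$ of the coefficients of the highest root is a saturation factor. In types $A$, $D$, $E_6$, $E_7$, $E_8$ it equals $1$, $2$, $6$, $12$, $60$. They also showed that a tensor invariant for the dual group forces \eqref{hecke}. Hence the saturation conjecture of Kapovich and Millson \cite{KM06}, which extends the theorem of Knutson and Tao \cite{KT}, predicts the factor $1$ whenever $R$ is simply laced. That conjecture was verified for $D_4$ in \cite{KKM} and for $D_5$, $D_6$ in \cite{Ki}, and the recent preprint \cite{O} proves it for all $D_n$. In type $E$ we know of no improvement on $k_R$ in the literature. We prove the following.

\begin{mainthm}
The number $2$ is a saturation factor for $E_6$ and for $E_7$. The number $6$ is a saturation factor for $E_8$.
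\end{mainthm}

This falls short of the predicted factor $1$. For $E_6$ and $E_7$ it leaves only the values $1$ and $2$ for the smallest factor. The theorem concerns Hecke rings. For tensor products it yields, by \cite{KM08}, the factors $12$, $24$, $360$ in place of $36$, $144$, $3600$.

In the proof we fold one side of a triangle along as few hyperplanes as possible. The roots of these hyperplanes span a sublattice $Q'$ of finite index in the root lattice $Q$, and the obstruction to \eqref{hecke} is a class in $Q/Q'$. For an extremal folding we count exactly how often the roots of each class change sign along the periodically developed triangle. This produces a wall which the developed triangle crosses. After regluing along that wall, the triangle can slide along a line through a special vertex, and it can stop only at points of small denominator.

We use the Hecke paths of \cite{KM08} in the form of alcove walks \cite{GL,Ram}. Maximizing an area in order to obtain a basis of folds which are Bruhat covers, and then adding one more fold, are ideas from the treatment of type $D$ in \cite{O}. The first of them goes back to the largest lifts of \cite{KT}. Moving a triangle inside a simplex of the building is the method of \cite{KLM}. We add the count of sign changes class by class, and a sliding argument in the affine Hecke algebra which applies to arbitrarily singular weights. The latter rests on the reduction method of Deligne and Lusztig \cite{DL}, as developed by He \cite{He}.

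Section \ref{sec:hecke} fixes notation and lists the known results which we need. Section \ref{sec:pol} introduces polygons, foldings and chains of alcoves. Extremal foldings are constructed in Section \ref{sec:cross}, and Section \ref{sec:slide} contains the sliding argument. The main result is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\section{Hecke rings and saturation factors}\label{sec:hecke}

\subsection{Notation}
Let $R$ be a simply laced root system, possibly reducible, which spans a Euclidean space $E$ of dimension $r$. We normalize $(\alpha,\alpha)=2$ and identify roots with coroots. We write $W$, $Q$, $P$ for the Weyl group, the root lattice and the weight lattice, and $W_a=Q\rtimes W$. A \emph{wall} is a hyperplane $(\alpha,\cdot)=m$ with $\alpha\in R$ and $m\in\Z$. Translations by $P$ and dilations by positive integers send walls to walls.

For $\lambda\in E^3$ put $|\lambda|=\lambda_1+\lambda_2+\lambda_3$. Let $\He(R)\subset P^3$ be the set of solutions of \eqref{hecke}. We regard $E$ as a Cartan subalgebra of a compact Lie algebra of type $R$, and denote by $\Co(R)\subset E^3$ the set of triples whose adjoint orbits contain three elements with sum zero. Both sets are stable under $W^3$. Thus $k$ is a saturation factor if
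$$\lambda\in P^3\cap\Co(R),\quad |\lambda|\in Q\qquad\Longrightarrow\qquad k\lambda\in\He(R).$$

For a subsystem $R_1\subset R$ we write $\xi\in\Co(R_1)$ if $|\xi|$ lies in the span of $R_1$ and the orthogonal projection of $\xi$ to this span lies in $\Co(R_1)$. We use the same convention for $\He(R_1)$.

\begin{defi}
A triple $\lambda$ is \emph{degenerate} if $W^3\lambda$ meets $\Co(R_1)$ for a subsystem $R_1$ of rank less than $r$.
\end{defi}

\subsection{Known results}
For part (a) of the next theorem see \cite{KLM} and the survey \cite{Ku}.

\begin{thm}\label{known}
\begin{itemize}
\item[(a)] The dominant triples in $\Co(R)$ form a closed convex cone with non-empty interior. We have $\He(R)\subset\Co(R)$, and $k_R$ is a saturation factor.
\item[(b)] The number $1$ is a saturation factor for $D_6$ and for $D_8$.
\end{itemize}
\end{thm}

Part (b) follows from tensor product saturation, which is \cite[Theorem 1.3]{Ki} for $D_6$ and the main theorem of \cite{O} for $D_8$. Indeed, every rational point of $\Co(R)$ has a multiple with a tensor invariant, and a tensor invariant implies \eqref{hecke} by \cite{KLM}. The case of $D_8$ is needed only for $E_8$.

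\section{Polygons and chains of alcoves}\label{sec:pol}

\subsection{Polygons and foldings}
\begin{defi}
A \emph{polygon} $\Pi$ is a sequence $(x_n)_{n\in\Z}$ in $E$ together with a \emph{holonomy} $h\in E\rtimes W$ such that $x_{n+3}=hx_n$. Its \emph{sides} are $\xi_n=x_n-x_{n-1}$. It has \emph{type} $\lambda$ if $\xi=(\xi_1,\xi_2,\xi_3)$ lies in $W^3\lambda$.
\end{defi}

We always write $u$ for the linear part of $h$, and $\beta=|\xi|$. Then $\xi_{n+3}=u\xi_n$. If $\lambda\in P^3$, all vertices are congruent modulo $P$, and $\beta\equiv|\lambda|$ modulo $Q$.

A \emph{folded path} is a piecewise linear path $y:[0,1]\to E$ with breaks at times $0<t_1<\dots<t_k<1$ and velocities $v_0,\dots,v_k$, together with roots $\alpha_1,\dots,\alpha_k$ such that
\begin{equation}\label{fold}
v_i=s_{\alpha_i}v_{i-1},\qquad (\alpha_i,y(t_i))>0>(\alpha_i,v_{i-1}).
\end{equation}
Let $H_i$ be the hyperplane through $y(t_i)$ orthogonal to $\alpha_i$, and let $\sigma_i$ be the reflection in $H_i$. The path determines the polygon with $x_0=0$, $x_1=y(0)$, $x_2=y(0)+v_0$ and $h=\sigma_1\cdots\sigma_k$. Since $x_2=hy(1)$, we have
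\begin{equation}\label{sides}
\xi_1=y(0),\qquad \xi_2=v_0=uv_k,\qquad \xi_3=-uy(1),\qquad \xi_4=uy(0).
\end{equation}

\begin{defi}\label{def:folding}
A \emph{folding} of length $k$ of a polygon $\Pi$ is a sequence of hyperplanes $H_1,\dots,H_k$ with reflections $\sigma_i$ such that $h=\sigma_1\cdots\sigma_k$ and the following holds. There are points $p_0,p_1,p_2$ arbitrarily close to $x_0,x_1,x_2$ for which a folded path with $y(0)=p_1-p_0$, $v_0=p_2-p_1$ and hyperplanes $H_i-p_0$ exists. The folding is \emph{integral} if every $H_i$ is a wall.
\end{defi}

The condition on $(p_0,p_1,p_2)$ is open. A folding can be translated and dilated together with its polygon.

\subsection{Chains of alcoves}
Let $(T_w)$ be the standard basis of the Hecke algebra of $W_a$ over $\Z[z]$, normalized by $T_s^2=1+zT_s$. Let $\tr$ be the trace given by the coefficient of $T_1$. Then $\tr(T_wT_{w'})$ is $1$ if $ww'=1$, and $0$ otherwise.

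Let $\Pi$ be a polygon with $h\in W_a$. A \emph{chain} for $\Pi$ is a sequence $A=(A_n)$ of alcoves with $x_n\in\overline{A_n}$ and $A_{n+3}=hA_n$. Let $\tau_n\in W_a$ be the relative position of $A_{n-1}$ and $A_n$. We set
$$\ell(A)=\ell(\tau_1)+\ell(\tau_2)+\ell(\tau_3),\qquad \Theta(A)=\tr(T_{\tau_1}T_{\tau_2}T_{\tau_3})\in\N[z].$$
We write $\ord$ for the order of vanishing at $z=0$, with $\ord 0=\infty$.

\begin{lem}\label{walk}
\begin{itemize}
\item[(a)] A polygon with $h\in W_a$ has an integral folding of length $k$ if and only if $z^k$ occurs in $\Theta(A)$ for one of its chains $A$.
\item[(b)] A triple $\lambda\in P^3$ lies in $\He(R)$ if and only if some polygon of type $\lambda$ with $x_0=0$ has an integral folding.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take generic points $p_n\in A_n$. The segment $[p_1,p_2]$ gives a reduced word for $\tau_2$. We multiply $T_{\tau_1}$ by its letters one at a time. The terms of the product correspond to the ways of folding the segment in walls, where a fold is allowed when the path is about to cross a wall towards $A_0$ and contributes a factor $z$ (see \cite{Ram}). This is condition \eqref{fold} with origin $p_0$. A term contributes to the trace exactly when $\sigma_k\cdots\sigma_1A_3=A_0$, that is, when $h=\sigma_1\cdots\sigma_k$. Only finitely many sequences of walls occur, so we may let $p_n$ tend to $x_n$. Conversely, the points in Definition \ref{def:folding} can be taken generic, and their alcoves define a chain.

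(b) Given a triangle in the building, choose a chamber at each vertex. Three chambers in relative positions $\tau_1,\tau_2,\tau_3$ exist if and only if $\tr(T_{\tau_1}T_{\tau_2}T_{\tau_3})$ is non-zero at $z=q^{1/2}-q^{-1/2}>0$, where $q$ is the size of the residue field. Developing the chambers and their marked vertices periodically into $E$ gives a polygon with a chain, and preserves the side lengths. Now apply (a).
\end{proof}

\begin{cor}\label{basic}
Let $\lambda\in P^3$, and let $R_1\subset R$ be a subsystem.
\begin{itemize}
\item[(a)] If a polygon of type $\lambda$ has an integral folding and $mx_0\in P$ for an integer $m\geq1$, then $m\lambda\in\He(R)$.
\item[(b)] If $\lambda\in\He(R_1)$, then $\lambda\in\He(R)$.
\item[(c)] If a polygon has a folding whose roots lie in $R_1$, then $\xi\in\Co(R_1)$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), dilate by $m$ and translate by $-mx_0$. For (b), note that walls of $R_1$ are walls of $R$ and that components orthogonal to $R_1$ play no role in \eqref{fold}. For (c), project to the span of $R_1$ and approximate by folded paths with rational data. These become integral after a dilation, so their types lie in the closed cone $\Co(R_1)$.
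\end{proof}

By (a), every multiple of a saturation factor is a saturation factor.

\subsection{Trees}
\begin{defi}
A \emph{tree} is a folding whose roots $\alpha_1,\dots,\alpha_r$ form a basis of $E$. We denote by $Q'$ the lattice which they span, by $P'$ its dual, and by $R'$ the subsystem $R\cap Q'$. For $c\in Q/Q'$ let $R_c$ be the set of roots of class $c$.
\end{defi}

Each $R_c$ is stable under the $s_{\alpha_i}$. By Corollary \ref{basic}(c), if $\lambda$ is not degenerate, then every folding of a polygon of type $\lambda$ has length at least $r$, and those of length $r$ are trees.

For a tree we have $(1-u)x=\sum_i(\alpha_i,x)\,s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$, and the roots in this sum form a basis of $Q'$. The common point $x^*$ of the $H_i$ is fixed by $h$. Hence $1-u$ is invertible and
\begin{equation}\label{centre}
(1-u)P'=Q',\qquad x^*=x_0+(1-u)^{-1}\beta .
\end{equation}
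The tree is integral if and only if $x^*\in P'$. Dilating by $m$ and moving $x_0$ to $0$, we obtain the following from Lemma \ref{walk}(b).

\begin{lem}\label{order}
If a polygon of type $\lambda\in P^3$ has a tree with $m\beta\in Q'$, then $m\lambda\in\He(R)$.
\end{lem}

\begin{ex}
Let $R=A_1$, and identify $E$ with $\R$ so that $P=\Z$ and $Q=2\Z$. The path which descends from $1$ to $1/2$ and returns to $1$ gives a tree with $h(x)=1-x$ and $\xi=(1,-1,1)$. Here $\beta=1$, and Lemma \ref{order} shows that $(2,2,2)\in\He(A_1)$.
\end{ex}

\subsection{Regluing}\label{sec:reglue}
Let $h\in W_a$, and let $\wall$ be a wall through $x_n$ with reflection $\sigma$. The \emph{regluing} $\Pi(n,\wall)$ is the polygon which keeps the vertices $x_{n-3},\dots,x_n$ and has holonomy $\sigma h$. Its next vertex is $\sigma x_{n+1}$, and it has the same type as $\Pi$. Regluing it again at $(n,\wall)$ gives back $\Pi$. Moreover,
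\begin{equation}\label{shift}
\Pi(n,\wall)=\Pi(n+1,\wall)\qquad\text{if }x_{n+1}\in\wall .
\end{equation}

Suppose in addition that $\wall$ bounds the alcove $A_n$ of a chain $A$. The \emph{move} at $(n,\wall)$ produces a chain $A'$ by replacing $A_{n+3i}$ with $h^i\sigma A_n$ for all $i$. It replaces $(\tau_n,\tau_{n+1})$ with $(\tau_ns,s\tau_{n+1})$ for a simple reflection $s$. If $\wall$ separates $A_n$ from exactly one of $A_{n\pm1}$, then $\ell$ and $\Theta$ do not change. If it separates $A_n$ from both, then $\ell$ drops by $2$, and the quadratic relation gives
\begin{equation}\label{DL}
\Theta(A)=\Theta(A')+z\,\Theta(B).
\end{equation}
Here $B$ is the chain for $\Pi(n,\wall)$ which contains $A_{n-2},A_{n-1},A_n$. Its relative positions at $n$ and $n+1$ are $\tau_n$ and $s\tau_{n+1}$.

\begin{lem}\label{min}
There is a polynomial $\Theta(\Pi)\in\N[z]$ such that every chain $A$ for $\Pi$ satisfies $\Theta(A)=\Theta(\Pi)+z\sum_B\Theta(B)$, for some finite family of chains $B$ for regluings of $\Pi$.
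\end{lem}

\begin{proof}
The triples $(\tau_1,\tau_2,\tau_3)$ of the chains for $\Pi$ form one orbit in the Coxeter group $W_a^3$ under the twisted conjugation
$$(\tau_1,\tau_2,\tau_3)\mapsto(w_0\tau_1w_1^{-1},\,w_1\tau_2w_2^{-1},\,w_2\tau_3w_0^{-1}),$$
where $w_n$ runs through the finite standard parabolic subgroup given by the type of $x_n$. For such an orbit, He \cite[\S3]{He} proves that every element can be brought to one of minimal length by moves which do not increase the length, and that any two elements of minimal length are strongly conjugate. Strongly conjugate triples give conjugate elements $T_{\tau_1}T_{\tau_2}T_{\tau_3}$. Let $\Theta(\Pi)$ be their common trace, and apply \eqref{DL}.
\end{proof}

\section{Extremal trees and crossings}\label{sec:cross}

\begin{defi}
A root $\gamma$ is a \emph{crossing} of a polygon if there are $a<b$ with
$$(\gamma,\xi_a)>0,\qquad (\gamma,\xi_n)=0\ \text{ for }a<n<b,\qquad(\gamma,\xi_b)>0 .$$
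\end{defi}

For a polygon with a tree and $j=1,2,3$ we put
$$p_j(c)=\#\{\gamma\in R_c\mid(\gamma,\xi_j)>0\},\qquad z_j(c)=\#\{\gamma\in R_c\mid(\gamma,\xi_j)=0\}.$$

\begin{prop}\label{extremal}
For every $\lambda\in\Co(R)$ there is a polygon of type $\lambda$ with a tree such that the following holds for all classes $c\ne0$.
\begin{itemize}
\item[(a)] If $\sum_jp_j(c)>|R_c|$, then $R_c$ contains a crossing.
\item[(b)] If $\sum_jz_j(c)<|R_c|$, then $R_c$ or $R_{-c}$ contains a crossing.
\end{itemize}
\end{prop}

We call such a tree \emph{extremal}. The proposition follows from an exact count for generic triples.

\begin{lem}\label{generic}
Every $\lambda$ in a dense subset of $\Co(R)$ is regular and is the type of a folded path whose roots form a basis and whose sides satisfy
\begin{equation}\label{count}
\sum_{n=1}^3\#\{\gamma\in R_c\mid(\gamma,\xi_n)(\gamma,\xi_{n+1})>0\}=|R_c|\qquad\text{for all }c\neq0.
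\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{extremal}]
Approximate $\lambda$ by triples as in Lemma \ref{generic}. After passing to a subsequence, the roots $\alpha_i$ are constant, and the polygons and hyperplanes converge. Since the $\alpha_i$ are independent, a small translation carries the approximating hyperplanes to the limiting ones. So the latter form a tree for the limiting polygon, whose sides we call $\xi_n$. Let $\xi'_n$ be the sides of a close approximation.

The pairs $(\gamma,n)\in R_c\times\Z$, taken modulo $(\gamma,n)\sim(u\gamma,n+3)$, form a set of size $3|R_c|$. It splits into cycles under $n\mapsto n+1$. Give $(\gamma,n)$ the sign of $(\gamma,\xi_n')$. No cycle has constant sign, because every $u$-orbit has sum zero. By \eqref{count} there are $2|R_c|$ sign changes, hence $|R_c|$ maximal positive arcs. On these arcs $(\gamma,\xi_n)\ge0$, and they contain all $\sum_jp_j(c)$ pairs with $(\gamma,\xi_n)>0$. Two such pairs on one arc give a crossing. This proves (a). Part (b) follows, since $p_j(c)+p_j(-c)+z_j(c)=|R_c|$.
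\end{proof}

\begin{proof}[Proof of Lemma \ref{generic}]
Let $\lambda$ be a regular rational interior point of $\Co(R)$. In Step 2 we shall ask that $(\lambda_1,\lambda_3)$ avoid finitely many hyperplanes depending on $\lambda_2$.

\emph{Step 1: a maximal path.} Consider weak folded paths of type $\lambda$, for which we allow $0\le t_1\le\dots\le t_k\le1$ and $(\alpha_i,y(t_i))=0$. They exist by Theorem \ref{known}(a) and Lemma \ref{walk}(b). Put
$$\Ar(y)=\int_0^1|y(t)|^2\,dt.$$
Folds at time $0$ or $1$ can be dropped. A fold with $(\alpha_i,y(t_i))=0$ can be removed by applying $s_{\alpha_i}$ to the rest of the path. This changes neither the type nor $\Ar$, and we assume that it has been done.

Call a root $\gamma$ \emph{inward} if $(\gamma,y)(\gamma,y')<0$, where $y$ is taken just before the time considered. A fold with root $\alpha$ removes $\pm\alpha$ from the inward roots and does not affect roots orthogonal to $\alpha$. The remaining roots form pairs $\{\gamma,s_\alpha\gamma\}$ and their negatives, where $\alpha=\gamma+\delta$ and $s_\alpha\gamma=-\delta$. Let $\epsilon,\epsilon'$ be the signs of $\gamma,\delta$ on $y$, and let $\eta,\eta'$ be their signs on the incoming velocity. The number of inward roots in the pair changes by
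\begin{equation}\label{pair}
\tfrac12(\epsilon+\epsilon')(\eta+\eta')\le0 .
\end{equation}
Passing through a root hyperplane does not increase the number of inward roots either. So the number of folds is bounded, and by compactness $\Ar$ attains a maximum at some path $y$.

\emph{Step 2: the jumps form a basis.} Combine simultaneous folds and write
$$y(t)=y(0)+tv_0+\sum_i\max(t-t_i,0)\,\Delta_i$$
with distinct $t_i$. By \eqref{fold} we have $(y(t_i),\Delta_i)>0$. As a function of the $t_i$, the integral $\Ar$ is of class $C^2$, also where some of the $t_i$ coincide. Its Hessian
$$2\delta_{ij}(y(t_i),\Delta_i)+2\int_{\max(t_i,t_j)}^1(\Delta_i,\Delta_j)\,dt$$
is positive definite. A linear relation among the $\Delta_i$ would allow us to move the $t_i$ in two opposite directions with $y(1)$ fixed, contradicting maximality. So the $\Delta_i$ are independent. Their span contains $y(1)-y(0)-v_0$, and for fixed $\lambda_2$ there are finitely many possibilities for them. Hence they form a basis for generic $(\lambda_1,\lambda_3)$. The $t_i$ are then affine functions of $y(1)-y(0)$. A common translation of $y(0)$ and $y(1)$ translates the whole path, so we may also assume that all $y(t_i)$ are regular.

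\emph{Step 3: each jump is a Bruhat cover.} Let $\Delta_i=v'-v$, where $v$ and $v'$ are the adjacent velocities. Give $W\lambda_2$ the Bruhat order defined by the chamber of $y(t_i)$. The folds allowed near $y(t_i)$ are the descending reflections, so $v>v'$. If $v>v''>v'$, we can perform the jump $v''-v$ earlier by a time $\varepsilon>0$, and restore $y(1)$ by changing all $t_j$ linearly in $\varepsilon$. The derivative of $\Ar$ at $\varepsilon=0$ is $\phi(v''-v)$, for a linear form $\phi$ which does not depend on $v''$ and vanishes on $\Delta_i$. Maximality and strict convexity give $\phi(v''-v)<0$. Thus the segment from $v$ to $v'$ is an edge of the convex hull of the Bruhat interval. Every face of a Bruhat interval polytope is again the convex hull of a Bruhat interval \cite[\S7]{TW}. Hence $v$ covers $v'$, and the jump is a single fold. In particular \eqref{pair} is an equality for all pairs.

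\emph{Step 4: each function $(\gamma,y(t))$ has at most one zero.} All zeros are transversal and occur away from the folds. Suppose that $t'<t''$ are consecutive zeros, and choose the sign of $\gamma$ so that $(\gamma,y)<0$ between them. For small $g\in\R$, adjust the $t_i$ to obtain a path $y_g$ from $y(0)$ to $y(1)+g\gamma$. We fold $y_g$ once more, in the hyperplane $(\gamma,\cdot)=g$. For $g>0$ we do so near $t'$ with the root $\gamma$, and for $g<0$ near $t''$ with the root $-\gamma$. After this fold the path is $s_\gamma(y_g-g\gamma)$. We obtain a folded path $\tilde y_g$ which ends at $s_\gamma y(1)$ and hence has type $\lambda$. For small $g>0$,
$$\Ar(\tilde y_g)+\Ar(\tilde y_{-g})=2\Ar(y)-2g\int_{t'}^{t''}(\gamma,y)\,dt+O(g^2)>2\Ar(y),$$
a contradiction.

\emph{Step 5: the count.} Denote the three terms in \eqref{count} by $a_1,a_2,a_3$. By \eqref{sides}, the number of inward roots in $R_c$ is $|R_c|-a_1$ at the start of the path and $a_2$ at its end. By Step 3 this number does not change at the folds. It drops by one whenever some $(\gamma,y)$ with $\gamma\in R_c$ changes sign. By Step 4 and \eqref{sides} this happens $a_3$ times.
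\end{proof}

\section{Sliding along a crossing}\label{sec:slide}
Let $M$ be the largest coefficient of a simple root in a root of $R$.

\begin{prop}\label{slide}
Let $\lambda\in P^3$ be non-degenerate. Let $\Pi$ be a polygon of type $\lambda$ with a tree and a crossing $\gamma$ such that $Q=Q'+\Z\gamma$. Put $e=[Q:Q']$, and let $j$ be an integer with $\beta+j\gamma\in Q'$. Then there is $t\in(j/e,\infty]$ with the following properties.
\begin{itemize}
\item[(a)] If $[j/e,t]$ contains a multiple of $1/m$, then $m\lambda\in\He(R)$.
\item[(b)] If $t$ is finite, it is rational with denominator $d\le M$. In this case some polygon of type $\lambda$ whose vertices have order $d$ in $E/P$ has an integral tree.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the line.} Let $v=(1-u)^{-1}\gamma$. From $|v-\gamma|=|uv|=|v|$ we get $(\gamma,v)=1$. Hence $s_\gamma u$ fixes $v$. Its fixed space is exactly $\R v$, because $u$ fixes no non-zero vector. So $\R v$ is an intersection of root hyperplanes. By \eqref{centre}, a multiple $sv$ lies in $P'$ if and only if $s\in e\Z$. Since $Q=Q'+\Z\gamma$, the vector $\omega=ev$ is primitive in $P$. It is therefore conjugate to a fundamental weight, and
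\begin{equation}\label{marks}
|(\alpha,\omega)|\le M\qquad\text{for all }\alpha\in R.
\end{equation}

Translate $\Pi$ so that $x_0=jv=(j/e)\omega$. By \eqref{centre} the tree is now integral. By Lemma \ref{walk}(a), some chain for $\Pi$ has $\ord\Theta\le r$, while all chains for regluings have $\ord\Theta\geq r$, as $\lambda$ is non-degenerate. Lemma \ref{min} gives
\begin{equation}\label{ordr}
\ord\Theta(\Pi)\le r.
\end{equation}

Let $a<b$ be the indices of the crossing. As $(\gamma,x_0)=j$, the vertices $x_a,\dots,x_{b-1}$ lie on a wall $\wall$ orthogonal to $\gamma$. The vertex $x_{a-1}$ lies on its negative side and $x_b$ on its positive side. By \eqref{shift}, the polygon $\Pi'=\Pi(n,\wall)$ is the same for all $a\le n<b$. Its vertices $x'_{a-1},\dots,x'_b$ are $x_{a-1},\dots,x_{b-1},\sigma x_b$. So $\Pi'$ touches $\wall$ from the negative side, and
\begin{equation}\label{back}
\Pi'(n,\wall)=\Pi\qquad\text{for }a\le n<b.
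\end{equation}
The linear part of its holonomy fixes $\omega$. Hence the translates $\Pi'_s=\Pi'+(s-j/e)\omega$ all have the same holonomy. The vertices of $\Pi'_s$ are congruent to $s\omega$ modulo $P$.

\emph{Step 2: starting the motion.} Choose a chain $A$ which is a chain for $\Pi'_s$ for all $s\ge j/e$ close to $j/e$. We claim that $\ord\Theta(A)\le r+1$.

The alcoves $A_{a-1}$ and $A_b$ lie on the negative side of $\wall$, and $A_a,\dots,A_{b-1}$ lie on the positive side. We regard $A$ as a chain for $\Pi'$ and treat $n=a,\dots,b-1$ in turn. As long as $\wall$ separates $A_n$ from $A_{n-1}$, some wall of $A_n$ through $x'_n$ separates them too, and we make the move across that wall. This shortens $\tau_n$. So it does not increase $\ell$, and the process ends. A move also displaces the translates of $A_n$, each across a wall which separates it from its predecessor. Thus the alcoves already treated stay on the negative side. So do $A_{a-1}$ and $A_b$, whose vertices are not on $\wall$.

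The number of side changes in the sequence $A_{a-1},\dots,A_b$ has dropped from $2$ to $0$. Moves which preserve $\ell$ preserve this number. Hence one of our moves lowered $\ell$ and carried some $A_n$ with $a\le n<b$ across $\wall$. By \eqref{back}, its term $B$ in \eqref{DL} is a chain for $\Pi$. All coefficients are non-negative, so the claim follows from Lemma \ref{min} and \eqref{ordr}.

\emph{Step 3: continuing the motion.} Let $S$ be the set of $s$ such that $\Pi'_s$ has a chain with $\ord\Theta\le r+1$. It is closed, since the alcoves are locally finite. Let $t$ be the supremum of all $s$ with $[j/e,s]\subset S$. Step 2 gives $t>j/e$, and (a) follows from Lemma \ref{walk}(a) and Corollary \ref{basic}(a).

Let $t$ be finite. If all walls through $t\omega$ were parallel to $\omega$, every chain for $\Pi'_t$ would be a chain for the nearby $\Pi_s'$. This is impossible, so $t$ has denominator $d\le M$ by \eqref{marks}. Some chain for $\Pi'_t$ is also a chain for $\Pi'_s$ for all slightly larger $s$. It has $\ord\Theta>r+1$, and therefore $\ord\Theta(\Pi'_t)>r+1$. Since $t\in S$, Lemma \ref{min} yields a chain with $\ord\Theta\le r$ for a regluing of $\Pi_t'$. This regluing has an integral tree, and its vertices are congruent to $t\omega$.
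\end{proof}

\section{Saturation factors in type $E$}\label{sec:main}

\begin{thm}\label{main}
The number $2$ is a saturation factor for $E_6$ and for $E_7$. The number $6$ is a saturation factor for $E_8$.
\end{thm}

The proof occupies Section \ref{sec:proof}. Together with Theorem \ref{known}(a) we obtain

\begin{cor}
Every simply laced root system has the saturation factor $6$. If it has no component of type $E_8$, every even number is a saturation factor.
\end{cor}

By \cite[Theorem 1.5]{KM08}, a dominant triple $\lambda\in\He(R)$ gives a non-zero invariant in $V(k_R\lambda_1)\otimes V(k_R\lambda_2)\otimes V(k_R\lambda_3)$. This implies

\begin{cor}
Let $k=12$, $24$, $360$ for $R=E_6$, $E_7$, $E_8$, respectively. Let $\lambda\in P^3$ be dominant with $|\lambda|\in Q$. If $\bigotimes_jV(N\lambda_j)$ has a non-zero invariant for some $N\ge1$, then so does $\bigotimes_jV(k\lambda_j)$.
\end{cor}

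\section{Proof of Theorem \ref{main}}\label{sec:proof}
In Sections \ref{sec:odd} and \ref{sec:four} we fix a non-degenerate $\lambda\in P^3\cap\Co(R)$ and a polygon of type $\lambda$ with an extremal tree.

\subsection{Crossings for the indices $3$ and $5$}\label{sec:odd}

\begin{lem}\label{dimension}
Let $U$ be a compact simple group belonging to an irreducible component of $R'$, and let $U_j$ be the centralizer in $U$ of the projection of $\xi_j$. Then $\sum_j\dim U_j\le\dim U$. In particular no $\xi_j$ is orthogonal to a component of $R'$.
\end{lem}

\begin{proof}
By Corollary \ref{basic}(c), the three adjoint orbits $U/U_j$ contain a triple with sum zero. Its stabilizer is finite, since otherwise the triple would lie in a proper Levi subalgebra and $\lambda$ would be degenerate. An orbit in the zero level of a moment map is isotropic. Hence $2\dim U\le\sum_j\dim U/U_j$.
\end{proof}

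\begin{prop}\label{odd}
Let $(R,R')$ be $(E_6,3A_2)$, $(E_7,A_5+A_2)$ or $(E_8,2A_4)$. Then $R_c\cup R_{-c}$ contains a crossing for every $c\neq0$.
\end{prop}

\begin{proof}
The group $Q/Q'$ has order $3$, $3$, $5$, respectively. We have $r+|R'|=24$, $43$, $48$ and $|R_c|=27$, $45$, $50$. Put $\delta_j=z_j(c)-z_j(0)-r$. Lemma \ref{dimension} gives
$$\sum_jz_j(c)\le r+|R'|+\sum_j\delta_j.$$
By Proposition \ref{extremal}(b) it suffices to show that $\sum_jz_j(c)<|R_c|$.

The roots orthogonal to $\xi_j$ form a proper Levi subsystem $L_j$. The corresponding complex semisimple Lie algebra $\mathfrak l$ is graded by $Q/Q'$, and
$$\delta_j=\dim\mathfrak l_c-\dim\mathfrak l_0-\operatorname{corank}L_j.$$

Let $R=E_8$. By Vinberg \cite{V}, a generic orbit in $\mathfrak l_c$ of the group of $\mathfrak l_0$ has codimension equal to the dimension of a Cartan subspace, and for a grading of order $5$ this dimension is at most $\frac14\operatorname{rank}\mathfrak l<2$. Hence $\delta_j\le0$, which is enough.

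For a grading of order $3$ we compute the contribution of each component of $L_j$ to $\dim\mathfrak l_c-\dim\mathfrak l_0$. In the classical types the grading assigns degrees to the coordinates.
\begin{itemize}
\item A component $A_{n-1}$ with $n_i$ coordinates of degree $i$ contributes $1-\frac12\sum_{i\in\Z/3}(n_i-n_{i+1})^2$. This is positive only if $n_0=n_1=n_2$.
\item A component $D_n$ with $n_0$ coordinates of degree $0$ contributes $-\frac12m(m+1)\le0$, where $m=n-3n_0$.
\item A component $E_6$ has $\dim\mathfrak l_0\ge28$ and contributes a negative number, unless its roots of degree $0$ form $3A_2$. In $E_7$ this $3A_2$ would contain the component $A_2$ of $R'$, which Lemma \ref{dimension} forbids.
\end{itemize}
So $\delta_j>0$ requires that $L_j$ has more components of type $A_2$ or $A_5$ than its corank. In $E_7$ this does not happen. In $E_6$ it happens only for $L_j=2A_2+A_1$. Then $\delta_j\leq1$, and equality forces $z_j(0)=0$ and $z_j(c)=7$. Thus for $E_6$ either $\sum_j\delta_j\le2$ or $\sum_jz_j(c)=21$.
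\end{proof}

\subsection{Crossings for the subsystem $A_7+A_1$}\label{sec:four}

\begin{prop}\label{four}
Let $(R,R')=(E_8,A_7+A_1)$, and let $c$ be a generator of $Q/Q'\cong\Z/4$. Then $R_c$ or $R_{2c}$ contains a crossing.
\end{prop}

We have $|R_c|=56$ and $|R_{2c}|=70$, and $A_7\cup R_{2c}$ is of type $E_7$. In suitable coordinates a side $\xi_j$ is given by a vector $x\in\R^8$ with sum zero and a number $\kappa\geq0$. The roots in $R_c$ take the values $x_i+x_k\pm\kappa$ with $i<k$ on it, and the roots in $R_{2c}$ give the sums of four entries. By Lemma \ref{dimension} we have $x\neq0$ and $\kappa>0$. The \emph{shape} of $x$ is the list of multiplicities of its entries. We write $q$ for the sum of their squares, $p=p_j(c)$ and $z=z_j(2c)$.

\begin{lem}\label{shapes}
\begin{itemize}
\item[(a)] The shape $(4,4)$ has $z=q+4=36$. In every other case with $z>q$, we have $z=q+2$ and the shape is $(4,2,2)$ or $(2,2,2,2)$.
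\item[(b)] If $z=q$ and $17\le q\le26$, then the shape is $(4,2,2)$, or $x$ is proportional to a permutation of $x^\circ=(1,1,1,-1,-1,-1,3,-3)$.
\item[(c)] We always have $p\ge14$. We have $p\ge22$ for $x^\circ$ and for the shapes $(4,4)$ and $(2,2,2,2)$, and $p\ge19$ for the shape $(4,2,2)$. If $q\le10$ and $z\ge8$, then $p\ge16$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{four}]
Let $q_j,p_j,z_j$ be these numbers for the three sides. Lemma \ref{dimension} gives $\sum q_j\le66$. By Proposition \ref{extremal} we may assume that $\sum z_j\ge70$, and we have to show that $\sum p_j\ge57$. As $q_j\geq8$, at most one side has shape $(4,4)$.

Suppose that the first side has this shape. Then $q_2+q_3\le34\le z_2+z_3$. Either $z_j>q_j$ for one of the other two sides, or $z_j=q_j$ for both and $q_2+q_3=34$. By (a) and (b) we may assume that the second side is proportional to $x^\circ$ or has shape $(2,2,2,2)$ or $(4,2,2)$. In the first two cases $\sum p_j\ge22+22+14$. In the last case $q_3\le10$ and $z_3\ge8$, so $\sum p_j\ge22+19+16$.

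If no side has shape $(4,4)$, then two sides, say the first two, have $z_j=q_j+2$. If both have shape $(2,2,2,2)$, then $\sum p_j\ge58$. Otherwise $q_1+q_2$ is $40$ or $48$. We have $z_3\ge q_3$, and equality would force $q_3=26$ or $18$, which (b) excludes. So all three sides are as in (a), and $\sum p_j\ge3\cdot19$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shapes}]
The roots of $E_7$ orthogonal to $x$ form a proper Levi subsystem $L$ with $z+q-8$ elements. It is graded by $\Z/2$, and its even part determines the shape. With $\mathfrak l$ as before,
$$z-q+1=\dim\mathfrak l_{1}-\dim\mathfrak l_0-\operatorname{corank}L,$$
where the corank is taken in $E_7$. A component of type $A$ with even part $\mathfrak{s}(\mathfrak{gl}_a\times\mathfrak{gl}_b)$ contributes $1-(a-b)^2$ to $\dim\mathfrak l_1-\dim\mathfrak l_0$. A component $D_n$ contributes $n-2(a-b)^2$ if its even part is $\mathfrak{so}_{2a}\times\mathfrak{so}_{2b}$, and $-n$ if it is $\mathfrak{gl}_n$. A component $E_6$ contributes at most $2$.

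(a) A Levi subsystem of $E_7$ has at most $\operatorname{corank}L+1$ components of odd rank. So $z\le q$ if all components have type $A$. The formula also gives $z\le q$ for $D_4$, $D_5$ and $E_6$. For the remaining systems $D_6$, $D_5+A_1$, $D_4+A_1$, the inequality $z>q$ forces the even part to be $2A_3$, $A_3+2A_1$, $4A_1$, and then $z-q=4$, $2$, $2$.

(b) As $q$ is even, $|L|=2q-8$ is one of $28,32,36,40,44$. The only Levi subsystems of these sizes are $A_5+A_1$ and $D_5$. For $D_5$ the equality $z=q$ gives the shape $(4,2,2)$. For $A_5+A_1$ it gives the shape $(3,3,1,1)$ and $z=20$, so there are ten splittings of $x$ into two halves of sum zero. Write $x=(a,a,a,b,b,b,f,f')$. Since $a\ne b$, there are $0$, $3$ or $9$ such splittings which keep $f$ and $f'$ together, and $0$, $1$ or $9$ which separate them. The total $9+1$ forces $b=-a$ and $\{f,f'\}=\{\pm3a\}$.

(c) Let $g(s)$ be the number of positive terms among $s+\kappa$ and $s-\kappa$, so that $p=\sum_{i<k}g(x_i+x_k)$. We have $g(0)=1$. The sum $g(s)+g(-s)$ is $1$ if $|s|=\kappa$, and $2$ otherwise. For four numbers with sum zero the values of $g$ add up to at least $2$: if three of the numbers are at most $-\kappa$, the fourth is at least $3\kappa$. Each of the $105$ perfect matchings of the eight entries gives four such numbers. Call the sum of their values of $g$, minus $2$, the \emph{excess} of the matching. Each pair lies in $15$ matchings, so the total excess is $15(p-14)$. In particular $p\ge14$.

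For the shape $(4,4)$ there are $16$ zero sums and $6$ pairs of opposite sums, so $p\ge22$. For $x^\circ$ there are $10$ zero sums, $6$ pairs $\pm2$ and $3$ pairs $\pm4$, so $p\ge10+6+6$. For the shape $(2,2,2,2)$ the sums of unequal entries are $\pm s_1,\pm s_2,\pm s_3$, each four times, with distinct $|s_i|$. The other four sums add up to zero. So $p\ge4\cdot5+2$.

For $x=(a,a,a,a,b,b,f,f)$ with distinct $a,b,f$, put $s=a+b=-(a+f)$. Then $|s|\neq|2a|$ and
$$p=8\bigl(g(s)+g(-s)\bigr)+4\bigl(g(2a)+g(-2a)\bigr)+\bigl[2g(2a)+g(2b)+g(2f)\bigr].$$
If $|s|\ne\kappa$, then $p\geq16+4+2$. Otherwise we may assume that $s=\kappa$, and the first two terms give $16$. The bracket is at least $4$ if $2a>\kappa$ or $|2a|<\kappa$. If $2a<-\kappa$, then $g(2b)=2$ and $g(2f)\ge1$. So $p\ge19$.

Finally let $q\le10$ and $z\ge8$. There are at least four splittings into halves of sum zero. Each is refined by nine matchings, with sums $\pm s$ in one half and $\pm s'$ in the other. One of the halves, say the first, has distinct entries, and then its three values of $|s|$ are distinct. So at least six of the nine matchings have $|s|\neq\kappa$, and their excess is at least $1$. A matching refines at most three splittings. If it refines more than one of our splittings, then $|s|=|s'|$, and for $|s|\ne\kappa$ its excess is $2$. The total excess is therefore at least $4\cdot6\cdot\frac23>15$, and $p\ge16$.
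\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We treat $E_6$, $E_7$, $E_8$ in this order, with $k=2$, $2$, $6$ and $M=3$, $4$, $6$. Let $\lambda\in P^3\cap\Co(R)$ with $|\lambda|\in Q$.

Suppose that $\lambda$ is degenerate, with $\xi\in W^3\lambda\cap\Co(R_1)$. We may take $R_1$ to consist of all roots in its span. Then $|\xi|$ lies in the root lattice of $R_1$. Each component of $R_1$ has the saturation factor $2$, by Theorem \ref{known}(a) or by the cases already treated. Corollary \ref{basic}(b) gives $k\lambda\in\He(R)$. From now on let $\lambda$ be non-degenerate.

Consider any polygon of type $\lambda$ with a tree. If $kQ\subset Q'$, we are done by Lemma \ref{order}. By the classification of subsystems of full rank \cite{BdS,Dy}, the other cases are the following.
$$
\begin{array}{c|c|c}
R&\text{first kind}&\text{second kind}\\ \hline
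E_6&&3A_2\\
E_7&2A_3+A_1&A_5+A_2\\
E_8&D_5+A_3,\ \ 2A_3+2A_1&2A_4,\ \ A_7+A_1
\end{array}
$$
A system of the first kind lies in a subsystem $R_1=D_6+A_1$ or $R_1=D_8$, whose root lattice has index $2$ in $Q$ and so contains $k\beta$. Theorem \ref{known} and Corollary \ref{basic} then give $k\lambda\in\He(R)$. We may therefore assume that every tree for a polygon of type $\lambda$ is of the second kind and has $k\beta\notin Q'$. Choose an extremal tree.

\emph{The cases $3A_2$ and $A_5+A_2$.} By Proposition \ref{odd} we can apply Proposition \ref{slide} with $j/e=1/3$ or $2/3$. If $j/e=1/3$, then $t\ge1/2$ because $M\le4$, and $2\lambda\in\He(R)$. If $j/e=2/3$ and $t\ge1$, then $\lambda\in\He(R)$. The only other possibility is $t=3/4$ in type $E_7$. In that case there is an integral tree whose polygon has vertices of order $4$ modulo $P$. This tree is of type $A_5+A_2$. So \eqref{centre} gives $3x_0\in P'$ and $9x_0\in P$, a contradiction.

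\emph{The case $2A_4$.} Apply Proposition \ref{odd} to the class $c$ with $\beta+2c=0$. We obtain a crossing with $j/e=2/5$ or $3/5$. The next fractions with denominator at most $6$ are $1/2$ and $2/3$. By Proposition \ref{slide}, either $2\lambda$ or $3\lambda$ lies in $\He(R)$.

\emph{The case $A_7+A_1$.} Since $6\beta\notin Q'$, the class $c$ of $-\beta$ generates $Q/Q'$, and Proposition \ref{four} applies. For a crossing in $R_c$ we have $j/e=1/4$. Hence $t\ge1/3$ and $3\lambda\in\He(R)$. For a crossing in $R_{2c}$, we apply Proposition \ref{slide} to the root system $R'\cup R_{2c}=E_7+A_1$ and the polygon dilated by $2$. Its type $2\xi$ is non-degenerate for this subsystem as well. Now $j/e=1/2$ and $M=4$, so $t\ge2/3$ and $6\xi\in\He(E_7+A_1)$. Corollary \ref{basic}(b) gives $6\lambda\in\He(R)$.
\end{proof}

\end{document}
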